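\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\mathbf{A}}
\def\PP{\mathbf{P}}
\def\R{\mathbf{R}}
\def\RR{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\G{\mathbb{G}}
\def\Sph{\mathbb{S}}
\def\an{\mathrm{an}}
\def\hX{\widehat X}
\def\hT{\widehat T}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Trop}{\mathbf{Trop}}

\begin{document}

\title[Tropicalizations in a single affine space]{Analytification is the limit of tropicalizations in a single affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Payne's inverse limit of tropicalizations can be taken over embeddings in one affine space, and we find the dimension of that space. For a smooth affine variety of dimension $d\ge2$, the tropicalizations of embeddings in $\A^n$ are cofinal among all tropicalizations if and only if $n\ge d(d+3)/2$. We also give optimal bounds for singular varieties and for finite morphisms.
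\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a complete algebraically closed field with a nontrivial real valuation $\nu$. Its characteristic and residue characteristic are arbitrary. Varieties are reduced and irreducible, embeddings are closed, and valuations are real and extend $\nu$. A point $y$ in the analytification $X^\an$ of an affine variety \cite{Ber} is a multiplicative seminorm on $K[X]$, and we write $\nu_y=-\log|\ |_y$, with values in $\R=\RR\cup\{\infty\}$. A tuple $g=(g_1,\dots,g_n)$ of regular functions gives a continuous map
\[
\pi_g:X^\an\to\R^n,\qquad y\mapsto(\nu_y(g_1),\dots,\nu_y(g_n)).
\]
If $g:X\to\A^n$ is finite, then $\pi_g$ is proper, and its image is the tropicalization $\Trop(X,g)$.

Payne proved that $X^\an$ is the inverse limit of the spaces $\Trop(X,g)$, as $g$ runs over embeddings in affine spaces of all dimensions \cite[Theorem~1.1]{Pay}. In that system one refines a tropicalization by adding coordinates, so the ambient dimension grows without bound. Here we show that this growth can be avoided.

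Say that $g$ \emph{determines} a tuple $f$ if $\pi_g(y)=\pi_g(y')$ implies $\pi_f(y)=\pi_f(y')$. For finite $g$, this means that the coordinate projection from $\Trop(X,(g,f))$ to $\Trop(X,g)$ is a homeomorphism. If $f$ is also finite, there is then a unique continuous, piecewise linear map $\Trop(X,g)\to\Trop(X,f)$ that commutes with the projections from $X^\an$. These are our transition maps, and a class of finite morphisms is \emph{cofinal} if every affine embedding is determined by one of its members. The transition maps include the tropicalizations of equivariant morphisms used in \cite{Pay}. Those alone cannot give cofinality in bounded dimension, since $K(X)^*/K^*$ has infinite rank when $\dim X>0$.

\begin{theorem}\label{main}
Let $X$ be an affine variety of dimension $d\ge1$, and let $r\ge2$ be an integer that bounds the dimensions of its Zariski tangent spaces. Put
\[
n=\binom{d+1}{2}+r\ \text{ if $X$ is normal},\qquad n=\binom{d+2}{2}+r-2\ \text{ otherwise}.
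\]
Then the embeddings $g:X\hookrightarrow\A^n$ are cofinal. They form a directed system, and $\varprojlim\pi_g$ is a homeomorphism from $X^\an$ onto $\varprojlim\Trop(X,g)$.
\end{theorem}

\noindent The first bound is attained by every smooth variety, and the second is attained for all $r>d$.

\begin{theorem}\label{sharp}
Let $d\ge1$.
\begin{enumerate}
\item The embeddings in $\A^n$ of a smooth affine variety of dimension $d$ are cofinal if and only if $n\ge\max\{3,\,d(d+3)/2\}$.
\item For every $r>d$ there is a $d$-dimensional subvariety of $\A^r$ whose embeddings in $\A^n$ are cofinal only if $n\ge\binom{d+2}{2}+r-2$.
\end{enumerate}
\end{theorem}

\noindent For finite morphisms the tangent spaces play no role.

\begin{theorem}\label{finite}
Let $X$ be an affine variety of dimension $d\ge1$. The finite morphisms $X\to\A^n$ are cofinal for $n=\binom{d+2}{2}$, and no smaller $n$ works for all $X$ of dimension $d$. If $X$ is normal, they are cofinal if and only if $n\ge\binom{d+1}{2}+2$.
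\end{theorem}

A general linear projection to $\RR^{2d+1}$ is injective on the tropicalization of a $d$-dimensional subvariety of a torus, so one might expect a linear bound. The quadratic growth comes from the points with infinite coordinates. Near a subvariety of dimension $e$, sheets of a subvariety of dimension $e+1$ that come together along it can be told apart only by functions that vanish there, and $e+2$ such functions may be needed. These contributions add up along a flag.

Payne's theorem has been extended to closed subschemes of toric varieties \cite{FGP}, to toric prevarieties \cite{KSU}, to adic spaces \cite{FP}, and to semiring and band schemes \cite{GG,KMS}. None of these extensions bounds the ambient dimension. The closest bounded results we know concern curves. Baker and Rabinoff represent a given skeleton faithfully by three rational functions \cite{BR}, and Gunn and Jell construct fully faithful tropicalizations of Mumford curves in $(\PP^1)^3$ \cite{GJ}. When $K$ has a countable dense subset, Hrushovski, Loeser, and Poonen embed $X^\an$ in $\RR^{2d+1}$ \cite{HLP}, by a map that is not a tropicalization. Theorem~\ref{finite} is analogous to the theorem of Br\"ocker and Scheiderer that basic closed semialgebraic sets in dimension $d$ are defined by $d(d+1)/2$ inequalities \cite{Bro,Sch}, where the bound is also a sum over a stratification. We use Whitney's general position argument for pairs of points, and towers of curve fibrations as in \cite{HL}.

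\section{Coordinates on the affine cone}\label{coords}

Call a subset of $\R^m$ \emph{semilinear} if, for each set of indices $S$, its points whose finite coordinates are exactly those in $S$ form a finite union of relatively open polyhedra. The empty set has dimension $-\infty$. We use the Bieri--Groves theorem in the following form \cite{BG,EKL}. If $f$ is a tuple of units on a variety $V$, then $\pi_f(V^\an)$ is the tropicalization of the closure of $f(V)$ in the torus. It is a finite union of polyhedra, its dimension is the transcendence degree of $K(f)$, and each of its points comes from a valuation of $K(V)$. By stratifying $V$, one sees that $\pi_f(V^\an)$ is semilinear of dimension at most $\dim V$ for any tuple of regular functions.

Fix an affine variety $X$ of dimension $d\ge1$ and an affine embedding. Write $X$ as the section $\{f_0=1\}$ of the cone $\hX=\Spec A$ over a projective closure. Here $A$ is a graded domain generated by nonzero elements $f_0,\dots,f_k$ of degree one, whose restrictions to $X$ include the nonzero coordinates of the embedding. If $X$ is normal we take $A$ to be normal, by normalizing the closure and using a large multiple of the ample divisor at infinity.

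We will enlarge $f_0,\dots,f_k$ to a family $(f_j)_{j\in J}$ of nonzero homogeneous elements of positive degree. The index set is a disjoint union of nonempty \emph{blocks} $J_0,\dots,J_d$, with $\{0,\dots,k\}\subset J_d$. The \emph{level} of $S\subset J$ is
\[
\ell(S)=\#\{i\mid J_i\subset S\}-1.
\]
For $y\in\hX^\an$ other than the vertex, define $x(y)\in\R^J$ by $x_j(y)=\nu_y(f_j)/\deg f_j$. Let $\hT$ be the set of these points. It is invariant under \emph{translation}, by which we mean adding a real multiple of $(1,\dots,1)$. Let $T\subset\hT$ be the image of $X^\an$, so $x_0=0$ on $T$. A subscript $S$, as in $\hX_S$, $X_S$, $\hT_S$, and $T_S$, denotes the stratum on which $f_j\ne0$ exactly for $j\in S$. Points of such a stratum have level $\ell(S)$, and the level of a pair of points is the larger of their levels. We write $x_R=(x_j)_{j\in R}$.

\begin{lemma}\label{tower}
Given the block $J_d$, the other blocks can be chosen so that the following hold.
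\begin{enumerate}
\item For $R\subset S$, the fibers of $x\mapsto x_R$ on $\hT_S$ have dimension at most $\ell(S)-\ell(R)$.
\item Some $f_j$ with $j\in J_{d-1}$ vanishes wherever two components of the hypersurface $\prod_{i\in J_d}f_i=0$ meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y_d=\hX$ and $Y_i=\A^{i+1}$ for $i<d$. Suppose $J_i$ has been chosen and consists of forms on $Y_i$. Choose $i$ general linear forms $p:Y_i\to Y_{i-1}$. For $j\in J_i$, the only common zero of $p$ and $f_j$ is the vertex, so $(p,f_j):Y_i\to\A^{i+1}$ is finite and surjective. For each other $j'\in J_i$ there is therefore a homogeneous relation $P_{jj'}(f_j,f_{j'})=0$, monic in $f_{j'}$, whose coefficients are forms on $Y_{i-1}$. If $i>0$, let $J_{i-1}$ index the nonconstant coefficients of these relations and the coordinates of $Y_{i-1}$. If $i=d$, also include a nonzero form vanishing on the images of the intersections in (2), which are cones of dimension less than $d$. Finally, pull all of these forms back to $\hX$.

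Fixing the coordinates of $x$ in the block $J_{i-1}$ fixes the valuations of the coefficients of every $P_{jj'}$ with $j,j'\in J_i$. If all coordinates in $J_i$ are finite, then any two of them lie on a fixed tropical plane curve, so together they range over a set of dimension at most one. If some $x_j$ with $j\in J_i$ is infinite, then each other $f_{j'}$ is a root of the monic polynomial $P_{jj'}(0,\cdot)$, whose Newton polygon is fixed. In that case the coordinates in $J_i$ range over a finite set. Thus only the blocks contained in $S$ but not in $R$ contribute to the dimension of a fiber, and each contributes at most one.
\end{proof}

Taking $R=\emptyset$ gives $\dim\hT_S\le\ell(S)+1$. By translation invariance, every point of $\hT$ has nonnegative level, and $\dim X_S=\dim T_S\le\ell(S)$. Consequently
\begin{equation}\label{pairs}
\dim\{(x,x')\in T\times T\text{ of level }s\mid x_R=x'_R\text{ is finite}\}\le 2s-\ell(R).
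\end{equation}

The next definition expresses that $x$ is close to the stratum indexed by $R$.

\begin{definition}
Let $L>0$. A nonempty set $R\subset J$ is an \emph{$L$-gap} of $x\in\R^J$ if $x_R$ is finite and
\[
x_j-\max x_R\ge L\,(1+\max x_R-\min x_R)\quad\text{for all }j\notin R.
\]
\end{definition}

\begin{lemma}\label{gaps}
Let $R\subset J$ be nonempty, let $b$ be a form of positive degree that vanishes on $\hX_R$, and let $C\in\RR$. The following hold for all sufficiently large $L$.
\begin{enumerate}
\item If $R\subsetneq S$ and $\ell(R)=\ell(S)$, then $R$ is not an $L$-gap of any point of $\hT_S$.
\item If $R$ is an $L$-gap of $x=x(y)$, then $\nu_y(b)/\deg b\ge\max x_R+C$.
\item If $\hX_R$ is empty, then $R$ is not an $L$-gap of any point of $\hT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $\min x_R=0$, and put $\omega=\max x_R$. In (1), Lemma~\ref{tower} shows that $x_S$ is an affine function of $x_R$ on each polyhedron of $\hT_S$. Hence $x_j=O(1+\omega)$ for $j\in S$.

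For (2), the Nullstellensatz gives a homogeneous identity
\[
\Bigl(b\prod_{l\in R}f_l\Bigr)^q=\sum_{j\notin R}b_jf_j.
\]
All coordinates of $x$ are nonnegative, so each $\nu_y(b_j)$ is bounded below by a constant. Therefore $q\,\nu_y(b)\ge L(1+\omega)-O(1+\omega)$, which proves (2). For (3), apply (2) with $C=1$ and $b=f_l$ for some $l\in R$.
\end{proof}

If $X$ is not normal, we take $J_d=\{0,\dots,k\}$. If $X$ is normal, we choose $J_d$ by the following lemma.

\begin{lemma}\label{normal}
If $A$ is normal, then $J_d$ can be chosen with the following property. Suppose $\ell(R)=d-1$ and $\hX_R\ne\emptyset$. If $x,x'\in\hT_J$ satisfy $x_R=x'_R$ and $\langle a,x\rangle=\langle a,x'\rangle$ for some $a\in\RR_{>0}^J$, then $x_j=x'_j$ for $0\le j\le k$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of components of $f_0\cdots f_k=0$. By graded prime avoidance, there is a form $t_D$ for each $D\in\mathcal D$ with order one along $D$ and order zero along the other members of $\mathcal D$. For the same reason there are forms $u_j,w_j$ of positive degree, vanishing on no member of $\mathcal D$, such that
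\[
u_jf_j=w_j\prod_{D\in\mathcal D}t_D^{\ord_D f_j}\qquad(0\le j\le k).
\]
Let $J_d$ index the forms $f_j$, $u_j$, $w_j$, and $t_D$.

If $R$ contains $\{0,\dots,k\}$, there is nothing to prove. Otherwise $R$ contains every block except $J_d$. By Lemma~\ref{tower}(2), a point of $\hX_R$ lies on exactly one component $D$ of $\prod_{i\in J_d}f_i=0$, and $D$ belongs to $\mathcal D$. So the complement of $R$ indexes $t_D$ and those $f_j$, $0\le j\le k$, that vanish on $D$. By the displayed identities, every $x_j-x'_j$ with $j\notin R$ is a positive multiple of the difference in the coordinate of $t_D$. Since $\langle a,x-x'\rangle=0$, this difference is zero.
\end{proof}

\section{Tropical polynomials in general position}

A \emph{term} is a function $\tau(x)=\langle a,x\rangle+c$ on $\R^J$, where $c\in\nu(K^*)$ and the exponent $a\in\Q_{\ge0}^J$ has coordinate sum one. We use the convention $0\cdot\infty=0$. The \emph{support} of $\tau$ is $\{j\mid a_j>0\}$. A \emph{tropical polynomial} $\phi$ is a finite family of terms, and $\phi(x)$ is their minimum. A \emph{lift} of $\phi$ is a form $g\in A$, of some degree $N>0$, such that
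\[
\nu_y(g)\ge N\phi(x(y))
\]
for all $y$, with equality whenever just one term attains the minimum. Lifts exist for all sufficiently divisible $N$: take one monomial in the $f_j$ for each term, and add them.

We say that $\phi$ has a \emph{tie} at a pair $(x,x')$ in either of the following cases.
\begin{itemize}
\item Two different terms, each evaluated at $x$ or at $x'$, have the same finite value.
\item A term with support $R$ has the same finite value at $x$ and $x'$, and $x_R\ne x'_R$.
\end{itemize}

\begin{lemma}\label{general}
Let $0\le e\le d$ and $L>0$, and fix finitely many semilinear sets $Z\subset\R^J\times\R^J$. There is a tropical polynomial $\phi$ with the following properties.
\begin{enumerate}
\item The supports of its terms are exactly the sets of level at least $e$.
\item If $\phi(x)$ is finite and is attained by a term with support $R$, then $R$ is an $L$-gap of $x$.
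\item In each nonempty $Z$, the pairs at which $\phi$ has a tie form a set of smaller dimension.
\item Lifts of $\phi$ are Zariski dense in an affine space $g+\sum_{\ell(S)\ge e}M_SA_q$, where $q\ge1$ and $M_S$ is a monomial in the $f_j$ with $j\in S$.
\end{enumerate}
If $e=d$, then \emph{(1)--(3)} can also be achieved with a single term.
\end{lemma}

\begin{proof}
At first we allow real exponents and constants. Start with the terms $x_l$ for $l\in J$. Whenever a term $\tau$ with support $R$ has been constructed, add the terms
\[
\tau'=\tau+\delta\bigl(x_j-x_l-(2L+2)(1+x_l-x_{l'})\bigr)\qquad(j\notin R,\ \ l,l'\in R),
\]
with $\delta>0$ so small that $\tau'$ has positive exponents on $R\cup\{j\}$. At the end, discard the terms whose supports have level less than $e$. Then perturb the exponents and constants of the remaining terms independently, keeping the supports, by amounts much smaller than every $\delta$. Property (1) is clear.

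For (2), let $\tau$ have support $R$, and suppose that $x_R$ is finite but $R$ is not an $L$-gap of $x$. Translate so that $\max x_R=x_l=0$, and write $\min x_R=x_{l'}=-\omega$. There is an index $j\notin R$ with $x_j<L(1+\omega)$. The perturbation changes $\tau'(x)-\tau(x)$ by at most $\delta(1+\omega+|x_j|)$, so
\[
\tau'(x)-\tau(x)\le\delta\bigl(x_j+|x_j|-(2L+1)(1+\omega)\bigr)<0.
\]
Thus $\tau$ does not attain the minimum.

For (3), decompose each $Z$ into relatively open polyhedra $P$. A tie of the first kind is an affine equation involving two different constants, so for general constants it does not hold on all of $P$. A tie of the second kind can occur on $P$ only if $x_R-x'_R$ is nonzero somewhere on $P$. In that case $\langle a,x_R-x'_R\rangle$ is not identically zero on $P$ for a general exponent $a$ with support $R$. These conditions are open and dense, so we can meet them with rational exponents and with constants in $\nu(K^*)$. The same argument applies to a single term with support $J$, for which (2) is automatic.

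For (4), let $\mathbf e_j$ be the vertices of the simplex of exponents, and let $\mathbf b_S$ be the barycenter of the face indexed by a set $S$ of level at least $e$. For each $l\in S$, some term with support $S$ descends from $x_l$. Its exponent is close to $\mathbf e_l$ if the numbers $\delta$ are small. So the convex hull of all the exponents contains a neighborhood of $\mathbf b_S$ in its face, and it contains the segment from $\mathbf b_S$ to each $\mathbf b_{S\cup\{j\}}$. It therefore contains $(1-\epsilon)\mathbf b_S+\epsilon\mathbf e_j$ for all $j\in J$ and some small rational $\epsilon>0$. It follows that
\[
\phi(x)\le(1-\epsilon)\langle\mathbf b_S,x\rangle+\epsilon\min_j x_j+O(1).
\]
Take a lift $g$ of sufficiently divisible degree $N$, put $q=\epsilon N$, and let $M_S$ be the monomial with $\nu_y(M_S)=(N-q)\langle\mathbf b_S,x(y)\rangle$. Then $g+\sum_SM_Sb_S$ is a lift for all sufficiently small $b_S\in A_q$.
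\end{proof}

We call such a $\phi$ a polynomial of \emph{level} $e$. A pair $(x,x')$ is \emph{hidden} from $\phi$ if some set $R$ of level at least $e$ is an $L$-gap of both points and $x_R=x'_R$.

\begin{lemma}\label{dichotomy}
Let $g$ be a lift of a polynomial $\phi$ of level $e$. Suppose that $\nu_y(g)=\nu_{y'}(g)$ and that $(x,x')=(x(y),x(y'))$ has level at least $e$. Then either $\phi$ has a tie at this pair, or the pair is hidden from $\phi$.
\end{lemma}

\begin{proof}
We may assume $\phi(x)\le\phi(x')$, so $\phi(x)$ is finite. Suppose there is no tie. Then a single term attains $\phi(x)$, and $N\phi(x)=\nu_{y'}(g)\ge N\phi(x')$. Hence $\phi(x)=\phi(x')$. Again because there is no tie, the same term attains both minima, and $x$ and $x'$ agree on its support. Now apply Lemma~\ref{general}(2).
\end{proof}

\section{Embeddings in a fixed affine space}\label{upper}

All but one of our coordinates will be lifts of tropical polynomials. The remaining one helps both to separate pairs of points of $T$ and to separate tangent vectors.

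\begin{lemma}\label{special}
There is a function $h\in K[X]$ with the following properties.
\begin{enumerate}
\item Each irreducible component $V$ of a stratum $X_S$ contains a point $p$ such that $dh$ is nonzero on $T_pX$. If $\dim V>0$, then $h$ is not constant on $V$.
\item For $s\ge1$, the pairs $(x(y),x(y'))$ of level $s$, with $y,y'\in X^\an$ and $\nu_y(h)=\nu_{y'}(h)$, form a set of dimension at most $2s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $\Sigma\subset X(K)$ that meets every component of every stratum. It contains all points of level zero. Choose $h_1\in K[X]$ that vanishes on $\Sigma$, has nonzero differential at each point of $\Sigma$, and vanishes identically on no positive-dimensional component. We will take $h=h_1u^q$ with $u$ nowhere zero on $\Sigma$, and this gives (1). For (2) we need only consider pairs in $T_S\times T_{S'}$ with $\ell(S)=\ell(S')=s$. Call a set of such pairs \emph{small} if its dimension is less than $2s$.

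Let $\eta$ be $h_1$, or $1/f_l$ with $l\in S\cap S'$. The set of $(x(y),\nu_y(\eta))$ for $y\in X_S^\an$ has dimension at most $s$. Its slices on which the last coordinate is a large constant, possibly $\infty$, have dimension less than $s$. The same holds for $S'$. Hence there is a constant $C$ such that the pairs with $\nu_y(\eta)=\nu_{y'}(\eta)>C$ form a small set.

Consider the pairs with $\nu_y(h_1)=\nu_{y'}(h_1)$ for which some $R$ of level zero is an $L$-gap of both points and $x_R=x'_R$. If $0\notin R$, then $\nu_y(1/f_l)\ge L$ for $l\in R$. If $0\in R$, then the homogenization of $h_1$ vanishes on $\hX_R$, so Lemma~\ref{gaps}(2) gives $\nu_y(h_1)>C$ for large $L$. Thus these pairs form a small set when $L$ is large.

For such an $L$, choose a polynomial of level zero whose ties in each $T_S\times T_{S'}$ form a small set, and which has no tie at $(x(p),x(p))$ for $p\in\Sigma$. Let $u$ be a lift. It is nowhere zero on $\Sigma$. By Lemma~\ref{dichotomy}, \eqref{pairs}, and the previous paragraph, the pairs at which both $h_1$ and $u$ have equal valuations form a small set.

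Now record the valuations of $h_1$ and $u$ at both points, along with $(x,x')$. The locus where one of them is infinite has dimension less than $2s$. The rest is a finite union of polyhedra of dimension at most $2s$. On each polyhedron whose projection is not small, the affine functions $\nu_y(h_1)-\nu_{y'}(h_1)$ and $\nu_y(u)-\nu_{y'}(u)$ are not both identically zero. So $\nu_y(h)-\nu_{y'}(h)$ is not identically zero there when $q$ is large, and (2) follows.
\end{proof}

Fix an integer $r\ge2$. By the \emph{normal case} we mean that $X$ is normal and $d\ge2$. Put
\[
m_0=r-1,\qquad m_1=1,\qquad m_e=e+1\quad(2\le e\le d),
\]
except that $m_d=2$ in the normal case. Then $n=1+\sum m_e$ is given by the formulas in Theorem~\ref{main}, which agree when $d=1$.

\begin{proposition}\label{separate}
There are tropical polynomials $\phi_1,\dots,\phi_{n-1}$, of which $m_e$ have level $e$, such that $(h,g_1,\dots,g_{n-1}):X\to\A^n$ is finite and determines $(f_0,\dots,f_k)$ for any choice of lifts $g_i$. All of them satisfy Lemma~\ref{general}(4), except that $\phi_1$ is a single term in the normal case.
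\end{proposition}

\begin{proof}
We choose the polynomials in order of decreasing level. Let $B_0$ be the semilinear set of pairs $(x(y),x(y'))$, with $y,y'\in X^\an$ and $\nu_y(h)=\nu_{y'}(h)$, that differ in one of the coordinates $0,\dots,k$. Let $D_0$ be the diagonal of $\hT\times\hT$. Given $\phi_i$, let $B_i\subset B_{i-1}$ and $D_i\subset D_{i-1}$ consist of the pairs that have smaller level than $\phi_i$ or at which $\phi_i$ has a tie. Write $B_i(s)$ and $D_i(s)$ for the parts of level $s$, and $B_i(s,R)$ for the part of $B_i(s)$ where $x_R=x'_R$ is finite.

We choose $\phi_i$ by applying Lemma~\ref{general} to all the sets $B_{i-1}(s)$, $B_{i-1}(s,R)$, and $D_{i-1}(s)$. Each polynomial of level at most $s$ then lowers the dimensions of these sets, as long as they are nonempty. We claim that $L$ can be taken so large that no pair in $B_{i-1}$ is hidden from $\phi_i$.

Consider a pair in $B_{i-1}(s,R)$, where $\rho=\ell(R)$ is at least the level of $\phi_i$, and suppose $R$ is an $L$-gap of both points. If $s=\rho$ and $L$ is large, then both points lie in $T_R$ by Lemma~\ref{gaps}(1). They are then equal, which is impossible in $B_0$. So let $s>\rho$. All the polynomials of levels $\rho+1,\dots,s$ have already been chosen. In the normal case with $\rho=d-1$, the single term $\phi_1$ has a tie at the pair, and for large $L$ this contradicts Lemmas~\ref{gaps}(3) and~\ref{normal}. In all other cases, Lemma~\ref{special} and \eqref{pairs} give
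\begin{align*}
\dim B_0(s,R)&\le 2s-1\le m_1+\dots+m_s&&\text{if }\rho=0,\\
\dim B_0(s,R)&\le(\rho+2)+2(s-\rho-1)\le m_{\rho+1}+\dots+m_s&&\text{if }\rho\ge1.
\end{align*}
So $B_{i-1}(s,R)$ is finite. In each of its pairs one point has a finite coordinate outside $R$, and $R$ is not an $L$-gap of that point for large $L$. This proves the claim.

Suppose that $h$ and all the $g_i$ have equal valuations at $y$ and $y'$, but some $f_j$ with $0\le j\le k$ does not. By the claim and Lemma~\ref{dichotomy}, the pair $(x(y),x(y'))$ lies in $B_{n-1}$. However,
\[
\dim B_0(s)\le\max\{0,2s-1\}<m_0+\dots+m_s,
\]
so $B_{n-1}$ is empty. Hence our tuple determines $(f_0,\dots,f_k)$.

Similarly, $\dim D_0(s)\le s+1\le m_0+\dots+m_s$, so $D_{n-1}$ is finite. It is invariant under translation, so it is empty. A common zero of the $g_i$ other than the vertex would give a point of $D_{n-1}$. Therefore $(g_1,\dots,g_{n-1})$ is finite on $\hX$, and hence on $X$.
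\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that the lifts can be chosen to give an embedding. A finite morphism is an embedding if it is nonconstant on every subscheme $\zeta$ of length two. The level of $\zeta$ is the largest level of its points. Keep $h$ fixed, and in the normal case also keep $g_1$ fixed. Let the other $g_i$ vary in the affine spaces of Lemma~\ref{general}(4), and let $v_s$ be the number of varying coordinates of level at most $s$. Then $v_0=r-1$ and $v_s\ge r+2s-2$ for $s\ge1$, except that in the normal case we have only $v_d\ge r+2d-3$.

If $\zeta$ contains a point of $X_S$, then $M_S$ is nonzero at that point, so some element of $M_SA_q$ is nonconstant on $\zeta$. Thus being constant on a given $\zeta$ of level $s$ imposes a nontrivial affine condition on each of $v_s$ varying coordinates. It suffices to show that the $\zeta$ of level $s$ on which the fixed coordinates are constant form a family of dimension less than $v_s$. The bad choices then lie in a proper Zariski closed set, and we can choose lifts outside it.

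First consider tangent directions. Over a dense open subset of each component of $X_S$, the kernel of $dh$ has dimension at most $r-1$. Indeed, either the general tangent space along this component has dimension less than $r$, or all of them have dimension $r$ and Lemma~\ref{special}(1) applies. So the family of tangent directions has dimension at most $s+r-2<v_s$.

Next consider pairs of distinct points. These are finite in number if $s=0$. If $s\ge1$, they form a family of dimension at most $2s-1$, by Lemma~\ref{special}(1). This is less than $v_s$, except possibly in the normal case with $s=d$. There both points lie in $X_J$, since $g_1$ vanishes exactly on its complement. In the coordinates $f_0,\dots,f_k$, the tropicalization of the family lies in the union of the diagonal and the projection of $B_1(d)$. So its dimension is at most $\max\{d,2d-2\}=2d-2<v_d$.

The embeddings in $\A^n$ are therefore cofinal. Applying this to the product of two of them shows that they are directed. Every regular function is a coordinate of some affine embedding, so $\varprojlim\pi_g$ is injective. Its fibers are directed intersections of nonempty compact sets, so it is surjective. Over a compact neighborhood in any one $\Trop(X,g)$ it is a continuous bijection from a compact space to a Hausdorff space. Hence it is a homeomorphism.
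\end{proof}

\section{Lower bounds}

We say that a statement holds for \emph{fine} tuples on an affine variety if there is a tuple $f$ such that it holds for every tuple that determines $f$. We may take $f$ to be an embedding, so a lower bound on the length of fine tuples is an obstruction to cofinality. Fix $\lambda\in K$ with $0<|\lambda|<1$, and put $\Lambda=\{0,\lambda,1,1+\lambda\}$.

Curves and surfaces are handled by a fact from plane topology: \emph{two compact connected subsets of a triangle that each meet all three sides must intersect}. Otherwise, disjoint connected open neighborhoods of the two sets, together with the exterior of the triangle, would give a planar drawing of $K_{3,3}$.

\begin{lemma}\label{disc}
No two analytic functions on the closed unit disc with coordinate $u$ determine $(u-a)_{a\in\Lambda}$. Hence a fine tuple on a curve has at least three nonzero members.
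\end{lemma}

\begin{proof}
Suppose $g_1,g_2$ determine these functions. The open unit discs around $0$ and $1$ each contain a tripod on which $\pi_g$ is injective. A tripod does not embed in a line, so neither $|g_i|$ is constant on either disc. Thus each $g_i$ is nonzero and has a zero in both discs. Let $\kappa$ be slightly less than the sum of the supremum norms of $g_1$ and $g_2$. Each of the two open discs contains a closed disc that contains zeros of both functions and on which the maximum of $|g_1|+|g_2|$ is $\kappa$. The images of these closed discs under $(|g_1|,|g_2|)$ lie in the triangle $\{r_1,r_2\ge0,\ r_1+r_2\le\kappa\}$ and meet all its sides. So the images intersect, although $|u|$ separates the discs. This is a contradiction.

For the last statement, use a disc around a smooth point.
\end{proof}

\begin{lemma}\label{surface}
A fine tuple on a surface has at least five members.
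\end{lemma}

\begin{proof}
Fix two smooth points, and regular functions $t_1,t_2$ that are local parameters at both. Let $f$ separate the two points and contain $t_1$ and all $t_2-bt_1-at_1^2$, for $b\in\{0,1\}$ and $a\in\Lambda$. Suppose $(g_1,\dots,g_4)$ determines $f$. After reordering, $g_4$ is nonzero at one of the two points, say $p$, so $|g_4|$ is constant near $p$. For $b\in\{0,1\}$ and small $\rho\in|K^*|$, map the bidisc $\Omega_b=\{|t|\le\rho,\ |u|\le1\}$ to a neighborhood of $p$ by $t_1=t$ and $t_2=bt+ut^2$.

By Lemma~\ref{disc}, each of $g_1,g_2,g_3$ is nonzero and has a zero on every disc $t=c$ with $c\ne0$. Remove the largest power of $t$ from $g_i$ and shrink $\rho$. By Weierstrass preparation, the zero set of the quotient is finite and flat over $|t|\le\rho$. So $g_i$ vanishes on a connected set $Z_i$ that maps onto this disc, and in particular $g_i(p)=0$. Since $g$ determines $t_1$, the function $\psi=|g_1|+|g_2|+|g_3|$ vanishes on $\Omega_b$ exactly where $t=0$.

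Choose $c\ne0$ and $\epsilon>0$ such that $\psi>\epsilon$ on the disc $t=c$ in both bidiscs. In $\Omega_b$, let $U$ be the component of $\{\psi<\epsilon\}$ containing $t=0$, and let $U'$ be the component of the complement of $\overline U$ containing $t=c$. The closure and the complement of $U'$ are connected closed sets that cover $\Omega_b$. The bidisc is contractible \cite[Section~6.1]{Ber}, so their intersection $\partial U'$ is connected, by Mayer--Vietoris. It lies in $\{\psi=\epsilon\}$ and meets each $Z_i$. Its image in the triangle $\{r_i\ge0,\ r_1+r_2+r_3=\epsilon\}$ therefore meets all three sides.

Hence the images for $b=0$ and $b=1$ intersect. But away from $t=0$ we have $|t_2|<|t_1|$ on $\Omega_0$ and $|t_2|=|t_1|$ on $\Omega_1$, a contradiction.
\end{proof}

In higher dimensions we use spheres of valuations. Let $Y$ be an affine variety of dimension $m$, and let $W\subset Y$ be a closed subvariety of dimension $e\ge1$ that meets the smooth locus. Choose a point $p$ at which both are smooth, and local parameters $t_1,\dots,t_m\in K[Y]$ at $p$ such that $t_{e+1},\dots,t_m$ vanish on $W$. Then $K(W)$ is finite and separable over $F=K(t_1,\dots,t_e)$.

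\begin{lemma}\label{sphere}
There are a finite separable extension $E$ of $K(W)$, an involution $\sigma$ of $E$ over $K(W)$, and a tuple $z$ in $E^*$ with the following properties.
\begin{enumerate}
\item For every valuation $\mu$ of $E$, we have $\mu(z)\ne\mu(\sigma z)$.
\item There is a continuous family of valuations $\mu_w$ of $E$, indexed by the sphere $\Sph^e$, such that $\mu_{-w}=\mu_w\circ\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0$ be the function field of the irreducible hypersurface
\[
1+\lambda\sum_{i=0}^e(z_i+z_i^{-1})=0
\]
in $\G_m^{e+1}$, and let $\sigma$ invert each $z_i$. The origin is not in its tropicalization, which will give (1). Identify $\Sph^e$ with the boundary of the cube $[-\nu(\lambda),\nu(\lambda)]^{e+1}$. At a point $w\in\Sph^e$, the initial form is $1+\sum_{i\in I}z_i^{\pm1}$, with $I$ nonempty and one sign for each $i$. So the tropical multiplicity at $w$ is one. By \cite[Section~10]{GRW}, the fiber over a point of multiplicity one has a unique Shilov boundary point, and these points form a continuous section. Call them $\mu_w$. They are valuations of $E_0$, because a nonzero function cannot vanish on an affinoid domain. By uniqueness, $\mu_{-w}=\mu_w\circ\sigma$.

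Embed $F$ in $E_0$ by $t_i\mapsto\epsilon(z_i+z_i^{-1})$ for $1\le i\le e$, with $\epsilon\in K^*$ small. This is a finite separable extension. Elements of $K[W]$ are power series in $t_1,\dots,t_e$ that converge on a fixed polydisc around $p$. Substitution therefore embeds $K(W)$ over $F$ in the completion of $E_0$ at each $\mu_w$. This gives a continuous, equivariant family of multiplicative seminorms on $K(W)\otimes_FE_0$, which is a finite product of fields. Since $\Sph^e$ is connected, they all factor through the same field $E$, and $E$ is preserved by $\sigma$.
\end{proof}

For tuples of nonzero elements in an extension of $K(W)$, say that $\eta$ \emph{determines $\zeta$ over $W$} if any two valuations that agree on $K(W)$ and on $\eta$ also agree on $\zeta$. Ratios of tuples are taken coordinatewise, and $u$ denotes an indeterminate.

\begin{lemma}\label{borsuk}
\begin{enumerate}
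\item A tuple in $E^*$ that determines $z$ over $W$ has at least $e+1$ members.
\item A tuple in $E(u)^*$ that determines $(z,u,u-1)$ over $W$ has at least $e+3$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta$ is as in (1), then comparing $\mu$ with $\mu\circ\sigma$ shows that $\mu(\eta/\sigma\eta)\ne0$ for every valuation $\mu$. The map $w\mapsto\mu_w(\eta/\sigma\eta)$ is odd, so (1) follows from the Borsuk--Ulam theorem.

For (2), suppose that $\eta_0,\dots,\eta_{e+1}$ suffice. They are not all units at $u=0$, since they determine $u$. After an invertible monomial substitution, $\eta_0$ has order $q\ne0$ at $u=0$, and the members of $\xi=(\eta_1,\dots,\eta_{e+1})$ are units there. Then $\xi(0)$ determines $z$ over $W$. Indeed, two valuations of $E$ that agree on $K(W)$ and $\xi(0)$ extend to Gauss valuations in $u$, and we can choose large values for $u$ at which they also agree on $\eta_0$.

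Put $b=\xi(0)/\sigma\xi(0)$, and let $H\subset\G_m^{e+1}$ be the $K$-variety with generic point $b$. By the first paragraph, the origin is not in the tropicalization of $H$. The odd map
\[
\beta:\Sph^e\to\RR^{e+1}\smallsetminus\{0\},\qquad w\mapsto\mu_w(b),
\]
has odd degree, by Borsuk's theorem. Its image lies in the tropicalization of $H$ and meets every ray from the origin, so $\dim H=e$.

Let $u'$ be another indeterminate and consider $c=\eta(u)/(\sigma\eta)(u')$, where $\sigma$ acts on coefficients. Suppose its $e+2$ coordinates were algebraically independent. Then some valuation of $E(u,u')$ would be zero on all of them. Its pullbacks to $E(u)$ by the inclusion and by $(\sigma,\,u\mapsto u')$ would agree on $K(W)$ and $\eta$, but not on $z$. So the variety $H'\subset\G_m^{e+2}$ with generic point $c$ has dimension at most $e+1$.

Setting $u'=vu$ and then $u=0$ specializes $c$ to $(\kappa v^{-q},b)$, with $\kappa\in E^*$ and $v$ an indeterminate. Hence $H'$ contains $\G_m\times H$, and the two are equal. Setting $u'=0$ in the last $e+1$ coordinates of $c$ now shows that $\xi(u)/\sigma\xi(0)$ is a point of $H$. Therefore
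\begin{equation}\label{nonzero}
\mu\bigl(\xi(u)/\sigma\xi(0)\bigr)\ne0\quad\text{for every valuation $\mu$ of }E(u).
\end{equation}

The extensions to $E(u)$ of a fixed valuation of $E$ contain a tripod on which the values of $(u,u-1)$ are distinct. The single function $\eta_0$ cannot separate its points, so $\xi$ depends on $u$. Thus some $\xi_i$ has a zero or pole at a nonzero element $a$ of a finite normal extension $E''$ of $E$. Let $\widetilde\Sph$ be the compact space of pairs consisting of a point $w\in\Sph^e$ and an extension of $\mu_w$ to $E''$.

Extend each of these valuations to the Gauss valuation in the variable $u/(u-a)$ with value $\theta\in\RR$. By \eqref{nonzero}, evaluation on $\xi(u)/\sigma\xi(0)$ gives a continuous map $\widetilde\Sph\times\RR\to\RR^{e+1}\smallsetminus\{0\}$. For $\theta\gg0$ it is the pullback of $\beta$, and for $\theta\ll0$ its $i$th coordinate has constant sign. So the pullback of $\beta$ to $\widetilde\Sph$ is null-homotopic. But $\Sph^e$ is the quotient of $\widetilde\Sph$ by the finite group $\operatorname{Aut}(E''/E)$, so pullback is injective on rational \v Cech cohomology \cite[Theorem~III.7.2]{Bre}. This contradicts the fact that $\beta$ has odd degree.
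\end{proof}

\begin{proposition}\label{step}
Suppose $1\le e\le m-2$.
\begin{enumerate}
\item There is a closed subvariety $V\subset Y$ of dimension $e+1$, containing $W$, such that a fine tuple on $V$ has at least $e+2$ nonzero members that vanish on $W$.
\item If $e=m-2$, then a fine tuple on $Y$ has at least $e+4$ nonzero members that vanish on $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=F(\theta)$, and let $P$ be the minimal polynomial of $\theta$. In the two cases put $E'=E$ and $E'=E(u)$, respectively, and consider the $E'[[t]]$-points
\[
(t_1,\dots,t_e,\,t,\,\theta t,\,0,\dots,0)\qquad\text{and}\qquad(t_1,\dots,t_e,\,t,\,\theta t+ut^2)
\]
of $\A^m$. The map $(t_1,\dots,t_m)$ is \'etale at $p$. So the chosen point lifts to a homomorphism $K[Y]\to E'[[t]]$ whose constant term is restriction to $W$. Let $V$ be the subvariety defined by its kernel. Then $\dim V=e+1$ in the first case, and $V=Y$ in the second.

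Write $\ord$ and $\lc$ for order and leading coefficient in $t$. The residue field of $\ord$ on $K(V)$ is $E'$. Indeed, it contains $F$ and $\theta$, and in the second case $P(t_m/t_{m-1})/t_{m-1}$ has residue $P'(\theta)u$. Let $\zeta$ be $z$ in the first case and $(z,u,u-1)$ in the second. Let $f$ consist of numerators and denominators of lifts of the members of $\zeta$ to $K(V)$.

For any valuation $\mu$ of $E'$, our power series converge near $t=0$, by the implicit function theorem. So for $a\gg0$ the Gauss valuation with $t\mapsto a$ gives a point $y(\mu,a)\in V^\an$. The valuation at this point of a fixed nonzero function $g$ is $a\ord g+\mu(\lc g)$ for all large $a$.

Suppose a tuple $g$ determines $f$, and let $g_1,\dots,g_l$ be its nonzero members that vanish on $W$. Choose a basis for the lattice of exponents of Laurent monomials of order zero in $g_1,\dots,g_l$, and let $\eta$ be the leading coefficients of the corresponding monomials. This tuple has $\max\{l-1,0\}$ members. If $\mu$ and $\mu'$ agree on $K(W)$ and $\eta$, then there is a real number $c$ such that
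\[
\mu(\lc g_i)-\mu'(\lc g_i)=c\ord g_i\qquad(1\le i\le l).
\]
The other nonzero members of $g$ have order zero and leading coefficients in $K(W)$. So $\pi_g$ identifies $y(\mu,a)$ with $y(\mu',a+c)$ for large $a$. Then $\pi_f$ does too, and $\mu(\zeta)=\mu'(\zeta)$. Thus $\eta$ determines $\zeta$ over $W$, and Lemma~\ref{borsuk} gives both statements.
\end{proof}

\begin{proposition}\label{flag}
Let $Y$ be an affine variety of dimension $m\ge2$. For $1\le e\le m-1$ there is an $e$-dimensional closed subvariety $W_e$, meeting the smooth locus of $Y$, on which a fine tuple has at least $\binom{e+2}{2}$ nonzero members, and a fine embedding has at least $\binom{e+2}{2}+m-2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{step}(1) and induction, it suffices to construct $W_1$. Choose local parameters $t_1,\dots,t_m$ at a smooth point $p$. Choose $m(m-1)+2$ vectors in $K^m$ with integral entries, such that any $m$ of their reductions are linearly independent. Let $W_1$ be an irreducible curve with a branch at $p$ tangent to each of these vectors. Such a curve exists by Bertini's theorem, which gives an irreducible curve through any finite set of points of the blowup of $Y$ at $p$. The first bound is Lemma~\ref{disc}.

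The tangent space of $W_1$ at $p$ is all of $T_pY$. So if an embedding $g$ of $W_1$ has at most $m$ nonzero members, then it has exactly $m$, and their differentials at $p$ are nonzero. A nonzero linear form $\varphi$ satisfies $|\varphi(w)|=\|\varphi\|$ for all but at most $m-1$ of our vectors $w$. Hence two of the vectors, $w$ and $w'$, have this property for all $m$ differentials. Take points very close to $p$ on the two corresponding branches, with the same nonzero value of $\max|t_i|$. They have the same image under $\pi_g$. They are separated by a linear form in the $t_i$ that vanishes on $w$ but not on $w'$. So $g$ does not determine a tuple containing one such form for each pair of vectors, and a fine embedding has at least $m+1$ nonzero members.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{sharp} and~\ref{finite}]
The upper bounds follow from Theorem~\ref{main}, and from Proposition~\ref{separate} with $r=2$. Applying Proposition~\ref{flag} with $Y=\A^r$ and $e=d$, for $r>d$, gives Theorem~\ref{sharp}(2) and the optimality of $\binom{d+2}{2}$.

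Now let $X$ be any affine variety of dimension $d$. For $d\le2$, the remaining lower bounds are Lemmas~\ref{disc} and~\ref{surface}. For $d\ge3$, take $Y=X$ and $W=W_{d-2}$. A fine tuple on $X$ has at least $\binom d2$ members that do not vanish on $W$. By Proposition~\ref{step}(2), it has at least $d+2$ that do. The total is at least $\binom{d+1}{2}+2$. For an embedding the first count increases by $d-2$, and the total is at least $d(d+3)/2$.
\end{proof}

\section{Quasiprojective varieties}

The same construction gives a bounded version of \cite[Theorem~4.2]{Pay}. We do not claim that the bounds in this section are optimal. For a morphism $g$ to $\PP^n$, the map $\pi_g$ takes values in $\Trop(\PP^n)$, and determination is defined as before.

\begin{theorem}
Let $X$ be a dense open subset of a projective variety $\overline X$ of dimension $d\ge1$ whose tangent spaces have dimension at most $r$, and put $n=\binom{d+2}{2}$. Then every projective embedding of $\overline X$ is determined by a finite morphism to $\PP^n$. Moreover, $X^\an$ is the limit of a directed system of tropicalizations of embeddings of $X$ in a single invariant open subset of $\PP^{n+2d+r+3}$.
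\end{theorem}

\begin{proof}
Let $\hX$ be the cone over the given embedding, with nonzero coordinates $f_0,\dots,f_k$. Repeat the proof of Proposition~\ref{separate} without $h$ and without the normal case, taking $m_0=2$ and $m_e=e+1$ for $e\ge1$. Let $B_0$ consist of all pairs in $\hT\times\hT$ that differ in one of the coordinates $0,\dots,k$. Modulo simultaneous translation, Lemma~\ref{tower} gives
\[
\dim B_0(s)\le2s+1<m_0+\dots+m_s
\]
and, for $\rho=\ell(R)$ with $0\le\rho<s$,
\[
\dim B_0(s,R)\le2s-\rho\le m_{\rho+1}+\dots+m_s.
\]
Ties and gaps are invariant under simultaneous translation, so the proof applies. We obtain $n+1$ lifts, which we take of the same large degree, that vanish together only at the vertex and determine $(f_0,\dots,f_k)$ on $\hX$. Two points of $\overline X{}^\an$ with the same image in $\Trop(\PP^n)$ have preimages in $\hX^\an$ at which all these forms have equal valuations. This proves the first statement.

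Now append $d+r+2$ general forms of the same degree, which embed $\overline X$, and $d+1$ forms whose common zero set is $\overline X\smallsetminus X$. The resulting embedding still determines the given one, and it embeds $X$ in the complement of a fixed coordinate subspace. Applying this to Segre products shows that the embeddings so obtained are directed. Their tropicalization maps are proper and separate the points of $X^\an$, so we conclude as in the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
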